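\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\begin{center}
{\large{\bf Global stability and kernel-independent decay for K-BKZ materials with arbitrarily slowly fading memory}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
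We prove that the rest state of an incompressible K-BKZ material in $\R^2$ or $\R^3$ is globally stable for every convex memory kernel that gives a finite stress. No Newtonian viscosity is needed, the kernel may have a non-integrable singularity, and no rate of relaxation is assumed. Liquids, power-law gels of infinite viscosity and solids are thus covered by one theorem. The free energy decays like $o(1/t)$ whatever the kernel, and no faster rate is valid for the whole class. Furthermore, all small deformations are eventually recovered if and only if the zero-shear viscosity is infinite. The proof combines Eulerian energy estimates, including one of negative order, with a Lagrangian multiplier identity. The latter shows that the stored energy is integrable in time although the dissipation does not control it. Finally, the results are applied to critical gels and to the Rouse, Zimm and Doi--Edwards models.
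\end{abstract}

\section{Introduction}
The motion of an incompressible viscoelastic material filling $\R^n$, $n=2,3$, is governed by
\begin{equation}\label{E1}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u+\dv\tau+f,\qquad \dv u=0,
\end{equation}
with the initial data
\begin{equation}\label{E2}
u(0,x)=u_0(x),\qquad x\in\R^n,
\end{equation}
the material being at rest for $t<0$. Here $u$ is the velocity, $p$ the pressure and $f$ a body force. The Newtonian viscosity $\nu$ lies in $[0,1]$, and the case of main interest is $\nu=0$. In the theory of \textsc{Kaye} \cite{Kaye} and \textsc{Bernstein, Kearsley} \& \textsc{Zapas} \cite{BKZ}, the extra stress is the trace-free part of a superposition of elastic stresses,
\begin{equation}\label{E3}
\tau=\int_{(0,\infty]}D_FW(s,F_s)F_s^{\top}\,d\mu(s),\qquad d\mu=m(s)\,ds+G_\infty\delta_\infty .
\end{equation}
The matrix $F_s$ is the gradient of the deformation from the configuration at time $t-s$ to the present one, $W$ is a stored energy, $m$ is the memory kernel and $G_\infty\ge0$ is the equilibrium modulus.

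The type of the material is determined by the relaxation modulus
$$G(s)=G_\infty+\int_s^\infty m(s')\,ds'.$$
It is a solid if $G_\infty>0$, and a liquid if the zero-shear viscosity $\int_0^\infty G\,ds$ is finite. Between these two lie materials which have neither an equilibrium modulus nor a finite viscosity. The standard example is the critical gel $G(s)=s^{-\beta}$, $0<\beta<1$, of \textsc{Winter} and \textsc{Chambon} \cite{WC}. K-BKZ laws with power-law moduli are widely used for soft materials, see \cite{JM}. Molecular theories also produce kernels which are singular at $s=0$, see \cite{DE}. When $\nu=0$ and $m$ is bounded, the system is quasilinear and hyperbolic, and the only damping comes from the fading of the memory.

Let us recall what is known about global smooth solutions. In one space dimension, small data were treated by \textsc{Dafermos} and \textsc{Nohel} \cite{DN} on bounded intervals and by \textsc{Hrusa} and \textsc{Nohel} \cite{HN} on the line. \textsc{Hrusa} and \textsc{Renardy} \cite{HR} allowed singular kernels in a model equation. Shear flows of K-BKZ fluids, which are again one-dimensional, were studied by \textsc{Brandon} and \textsc{Hrusa} \cite{BH} and, for kernels including that of Doi and Edwards, by \textsc{Ciuperca, Heibig} \& \textsc{Palade} \cite{CHP}.

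Much less is available in several dimensions. Local existence is due to \textsc{Renardy} \cite{Re}. \textsc{Kim} \cite{Kim} obtained global small solutions in $\R^3$ for a special nonlinearity, and \textsc{Renardy, Hrusa} \& \textsc{Nohel} \cite[Sect.~IV.5]{RHN} did so for general nonlinearities and spatially periodic motions. Both results assume a kernel which is smooth on $[0,\infty)$. The global results of \textsc{Chupin} \cite{C1,C2} rely on a positive Newtonian viscosity. For \emph{linear} memory terms, on the other hand, \textsc{Jin, Liang} \& \textsc{Xiao} \cite{JLX} observed that the energy of a viscoelastic solid may decay like $1/t$ under very weak conditions on the kernel.

This leaves open whether the rest state of the nonlinear system \eqref{E1}--\eqref{E3} is stable when the memory fades slowly. As far as we know, there is no global result for $\nu=0$ even in the case of the critical gel. We show that stability does not require any rate of fading at all.

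The rest of the paper is arranged as follows. Sect.~\ref{sec:2} contains the symmetric form of the system, the condition on the kernel and the main results. Sect.~\ref{sec:3} collects facts on Sobolev spaces and flow maps. The Eulerian energy estimates are derived in Sect.~\ref{sec:4}. In Sect.~\ref{sec:5} we establish the Lagrangian estimates and prove the main theorems, and in Sect.~\ref{sec:6} we apply them to concrete models. Appendix A gives local existence for $\nu>0$, and Appendix B proves the required inequalities for convex kernels.

\section{Free energy, memory condition and main results}\label{sec:2}
Let $\phi^t=\mathrm{id}+y(t,\cdot)$ be the flow of $u$, with $y(t)=0$ for $-\infty\le t\le0$. Following \textsc{Dafermos} \cite{Da}, we describe the past by a history variable,
$$\eta(t,s,\cdot)=\mathrm{id}-\phi^{t-s}\circ(\phi^t)^{-1},\qquad \Gamma=\nabla\eta,\qquad J=I-\Gamma=F_s^{-1}.$$
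Our conventions are $(\nabla\eta)_{ij}=\partial_j\eta_i$ and $(\dv S)_i=\partial_jS_{ij}$. Note that $\det J=1$, that $\eta(t,0)=0$, and that $\eta(t,s)$ does not depend on $s$ for $s\ge t$. With $\cD=\partial_t+\partial_s+u\cdot\nabla$, where $\partial_s$ is omitted at $s=\infty$, we have
\begin{equation}\label{hist}
\eta(t,s)\circ\phi^t=y(t)-y(t-s),\qquad \cD\eta=u,\qquad \cD\Gamma=J\nabla u .
\end{equation}

\subsection{Free energy and symmetrization}
We make the following assumption on the stored energy.
\begin{itemize}
\item[(A1)] For $\det F=1$ and $s\in(0,\infty]$,
$$W(s,F)=\tfrac12\big(|F^{-1}|^2-n\big)+R(s,I-F^{-1}).$$
Here $R(s,\Gamma)=O(|\Gamma|^3)$ is smooth in $\Gamma$ and vanishes for $|\Gamma|\ge\frac12$, and each of its $\Gamma$-derivatives is bounded uniformly in $s$. For finite $s$ with $m(s)>0$, $R$ is locally Lipschitz in $s$ with values in $C^3$, and $m|\partial_sD^3_\Gamma R|\le C|m'|$.
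\end{itemize}
Only small strains will occur, so the cut-off is no restriction. Every smooth, frame-indifferent and isotropic $W(F)$ with positive shear modulus satisfies (A1) after normalization. Indeed, write $F=Qe^S$ with $Q\in SO(n)$ and $S$ symmetric and trace-free. Isotropy gives $W(F)-W(I)=c|S|^2+O(|S|^3)$, while $\frac12(|F^{-1}|^2-n)=|S|^2+O(|S|^3)$. The factor $c>0$ is absorbed into $\mu$, and the remainder is extended off $\{\det J=1\}$ through $J\mapsto(\det J)^{-1/n}J$. The dependence on $s$ allows, for example, sums $\sum m_j(s)W_j(F)$ of finitely many such laws with nonincreasing $m_j$.

Set $\Phi(s,\Gamma)=\frac12|\Gamma|^2+R(s,\Gamma)$, so that $W=\Phi-\tr\Gamma$, and write $D\Phi$ for $D_\Gamma\Phi$. A variation $\delta F=LF$ gives $\delta\Gamma=JL$. Hence, up to a multiple of the identity, the integrand of \eqref{E3} equals $J^\top D\Phi+\Gamma^\top$. Moreover,
$$\dv\Gamma^\top=\nabla\dv\eta,\qquad \dv(J^\top D\Phi)=J^\top\dv D\Phi-\nabla\Phi .$$
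After a change of pressure, \eqref{E1} therefore takes the symmetric form
\begin{equation}\label{sym}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u+\int J^\top\dv D\Phi(s,\Gamma)\,d\mu+f .
\end{equation}
With the Leray projector $\PP$, it can also be written as
\begin{equation}\label{div}
u_t=\PP\big(\Delta w+\dv\Sigma+f\big),
\end{equation}
where
\begin{equation}\label{wS}
w=\nu u+\int\eta\,d\mu,\qquad \Sigma=-u\otimes u+\int\big(J^\top D\Phi(s,\Gamma)-\Gamma\big)\,d\mu .
\end{equation}
The integrand in $\Sigma$ vanishes to second order at $\Gamma=0$.

\subsection{Memory condition}
Our only assumption on the kernel is the following.
\begin{itemize}
\item[(A2)] $m:(0,\infty)\to[0,\infty)$ is convex, nonincreasing and not identically zero, and $\int_0^\infty\min\{1,s\}\,m(s)\,ds<\infty$.
\end{itemize}
The integral condition says that $G$ is finite and locally integrable. It is needed for the stress to be finite in a shear flow started from rest. Every non-constant, locally integrable, completely monotone modulus $G$, that is, every relaxation spectrum, satisfies (A2). We put $\kappa=-m'\ge0$ and choose the unit of time so that $m(2)>0$.

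\subsection{Main results}
Fix an integer $N\ge3$. Let $r=0$ if $n=3$, and let $r\in(0,1)$ be arbitrary if $n=2$. We use the spaces
$$\cZ=\dot H^{-1-r}\cap H^N,\qquad X^k=\dot H^{-r}\cap H^k,\qquad \|g\|_Y=\|\nabla g\|_{H^N}.$$
Every divergence-free Schwartz field belongs to $\cZ$, and $L^1\cap H^N\subset\cZ$ if $n=3$. By a \emph{solution} we mean a divergence-free field
$$u\in L^\infty_{loc}([0,\infty);H^N)\cap C([0,\infty);L^2)$$
which satisfies \eqref{E2} and \eqref{div}, and for which $\|y\|_{H^{N+1}}$ and $\int\|\eta\|^2_{H^{N+1}}d\mu$ are locally bounded in time. We also set
$$V(t)=\int_0^tG(s)\|y(t-s)\|_Y^2\,ds .$$

\begin{thm}\label{thm1}
Assume (A1)--(A2). There are $\delta_0>0$ and $C>0$, independent of $\nu\in[0,1]$, with the following property. If $\dv u_0=0$ and
$$\delta:=\|u_0\|_{\cZ}+\|f\|_{L^1(\R_+;\cZ)}+\|f\|_{L^2(\R_+;\cZ)}\le\delta_0,$$
then \eqref{E1}--\eqref{E3} has a unique global solution, and
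\begin{multline}\label{main}
\sup_{t\ge0}\Big(\|u\|_{\cZ}^2+\|y\|_Y^2+\int\|\eta\|^2_{X^{N+1}}d\mu+V\Big)\\
+\int_0^\infty\Big(\|u\|^2_{X^N}+\int\|\eta\|_Y^2\,d\mu\Big)dt\le C\delta^2 .
\end{multline}
\end{thm}

The free energy is equivalent to
$$E(t)=\|u(t)\|_{L^2}^2+\int\|\nabla\eta(t,s)\|_{L^2}^2\,d\mu(s).$$
It decays at a rate which does not depend on the kernel.

\begin{thm}\label{thm2}
Let $u$ be the solution of Theorem \ref{thm1} with $f=0$. Then
\begin{equation}\label{decay}
E(t)\le C\delta^2(1+t)^{-1},\qquad \lim_{t\to\infty}tE(t)=0 .
\end{equation}
\end{thm}

The final shape of the material, in contrast, does depend on the kernel.

\begin{thm}\label{thm3}
Let $u$ be the solution of Theorem \ref{thm1} with $f=0$, and let $\bar\nu=\nu+\int_0^\infty G\,ds$.
\begin{itemize}
\item[(i)] For all $t>0$,
\begin{equation}\label{recoil}
\|\nabla y(t)\|_{L^2}\le C\delta\Big(\int_0^tG(s)\,ds\Big)^{-1/2}.
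\end{equation}
In particular, the deformation is completely recovered if $\bar\nu=\infty$.
\item[(ii)] If $\bar\nu<\infty$, then $\nabla y(t)$ converges uniformly to a limit $A_\infty$, and
\begin{equation}\label{set}
\big\|\bar\nu A_\infty-\nabla(-\Delta)^{-1}u_0\big\|_{L^\infty}\le C\delta^2 .
\end{equation}
If $u_0=\lambda\psi$ with a fixed divergence-free $\psi\in\cZ\setminus\{0\}$ and $\lambda\ne0$ small enough, then $A_\infty\ne0$, and $E(t)\ge cG(t)$ for some $c>0$ and all large $t$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor1}
The rate in Theorem \ref{thm2} cannot be improved within the class (A2). For every positive function $h(t)\to0$ there is a completely monotone kernel such that $\limsup_{t\to\infty}tE(t)/h(t)=\infty$ for the data of Theorem \ref{thm3}(ii).
\end{cor}

\begin{rem}
A force can be chosen so as to produce any sufficiently small and smooth motion on a given time interval. Theorem \ref{thm1} thus also gives stability with respect to such initial histories, provided that they are at rest before a fixed time. By interpolation, Theorem \ref{thm2} gives $\|u(t)\|_{H^k}\lesssim\delta(1+t)^{-\frac12(1-k/N)}$ for $0\le k\le N$.
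\end{rem}

Let us explain the difficulty and how it is resolved. The energy method dissipates $\int\kappa\|\eta\|_Y^2\,ds$, whereas the nonlinear terms involve the stored energy $\int\|\eta\|_Y^2\,d\mu$. The first controls the second only if $m\lesssim\kappa$ and $G_\infty=0$, which forces exponential relaxation. For linear memory terms, the stored energy can be recovered by testing with the displacement. This is where the functional $V$ appears, as in \cite{JLX}. In the K-BKZ system, however, the same test creates terms of the form $\nabla y\cdot\nabla w$. Since $\nabla y$ need not decay, they are only linear in the quantities that are square integrable in time.

We remove these terms by using two descriptions at once. In Lagrangian coordinates, $w\circ\phi^t$ is \emph{exactly} a linear convolution of $y$ in time. In Eulerian coordinates, $w$ equals $\partial_t\Delta^{-1}u$ up to quadratic terms. Passing from one description to the other costs a derivative, and we regain it by testing with a time average of $y$, whose time derivative is controlled by the dissipation.

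The operator $\Delta^{-1}$ requires information on low frequencies. We obtain it by propagating a norm of negative order within the energy method, as was done for other dissipative systems by \textsc{Guo} and \textsc{Wang} \cite{GW} and by \textsc{Xu} and \textsc{Kawashima} \cite{XK}. The dissipation of the velocity comes from a cross term, in the manner of \textsc{Shizuta} and \textsc{Kawashima} \cite{SK}.

\medskip
\textbf{Notations}. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^n)$, and $(\cdot,\cdot)_Y$, $(\cdot,\cdot)_{X^k}$ for the scalar products of $Y$ and $X^k$. Integrals with respect to $\mu$ are taken over $(0,\infty]$. The constants in $\lesssim$ and $\approx$ may depend on $n$, $N$, $r$, $W$ and $\mu$, but not on $\nu$, $T$ or the data.

\section{Sobolev spaces and flow maps}\label{sec:3}
The first lemma contains the usual Moser-type inequalities, see, e.g., \cite[Chap.~2]{Ma}. Recall that $H^{N-1}$ is an algebra contained in $L^\infty$.

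\begin{lem}\label{moser}
\begin{itemize}
\item[(i)] If $l\ge2$, $|\beta_i|\ge1$ and $\sum|\beta_i|\le N+1$, then
$$\|\partial^{\beta_1}g_1\cdots\partial^{\beta_l}g_l\|\lesssim\|g_1\|_{H^N}\cdots\|g_l\|_{H^N}.$$
\item[(ii)] If $|\gamma|\le N+1$, then $\|\partial^\gamma(gh)-g\,\partial^\gamma h\|\lesssim\|\nabla g\|_{H^N}\|h\|_{H^N}$.
\item[(iii)] If $\Psi$ is smooth and $\Psi(0)=0$, then $\|\Psi(g)\|_{H^k}\le C_k(\|g\|_{L^\infty})\|g\|_{H^k}$. If also $D\Psi(0)=0$ and $\|g\|_{H^N}\le1$, then $\|\Psi(g)\|_{L^1\cap H^N}\lesssim\|g\|^2_{H^N}$.
\end{itemize}
\end{lem}

\begin{lem}\label{low}
One has $L^1\cap L^2\hookrightarrow\dot H^{-r}$ and $\|\dv S\|_{X^{N-1}}\lesssim\|S\|_{H^N}$. Moreover, for $0<\lambda\le1$,
$$\|\nabla\Delta^{-1}u\|_{L^\infty}\lesssim\|u\|_{X^1},\qquad
\|\nabla\Delta^{-1}u\|_{L^\infty}\le C\lambda\|u\|_{\cZ}+C_\lambda\|u\|_{H^1}.$$
\end{lem}
\begin{proof}
The first two claims follow from $0\le r<1\le n/2$. For the others, split $\int|\xi|^{-1}|\hat u|\,d\xi$ at $|\xi|=1$ or at $|\xi|=\lambda$ and use the Cauchy--Schwarz inequality. The integrals that arise converge because $2-2r<n<4$.
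\end{proof}

\begin{lem}\label{comp}
Let $\phi=\mathrm{id}+y$ be a volume-preserving diffeomorphism with $\|y\|_Y\le M$. Then, with constants depending on $M$, for $0\le k\le N+1$ and $0\le j\le N$,
$$\|g\circ\phi\|_{H^k}\approx\|g\|_{H^k},\quad \|g\circ\phi\|_{X^k}\approx\|g\|_{X^k},\quad
\|\nabla(g\circ\phi)\|_{H^j}\approx\|\nabla g\|_{H^j}.$$
\end{lem}
\begin{proof}
Since $\det(I+\nabla y)=1$, the inverse of $I+\nabla y$ is a polynomial in $\nabla y$. Hence multiplication by $I+\nabla y$ is an isomorphism of $H^j$ for $0\le j\le N$. The first and third equivalences follow by induction from $\|g\circ\phi\|=\|g\|$ and $\nabla(g\circ\phi)=(\nabla g\circ\phi)(I+\nabla y)$. The maps $\phi^{\pm1}$ are Lipschitz, so for $0<r<1$ composition with them is bounded on $\dot H^r$, as the Gagliardo seminorm shows. These two operators are adjoint to each other, and are therefore bounded on $\dot H^{-r}$.
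\end{proof}

\section{The Eulerian energy estimates}\label{sec:4}
We begin with a linear estimate, which will give both the bounds on derivatives and uniqueness.

\begin{lem}\label{lin}
Let $u\in L^\infty(0,T;H^N)$ and $v\in L^\infty(0,T;H^2)\cap H^1(0,T;H^1)$ be divergence-free. Let $\theta$ be Lipschitz in $(t,s)$ with values in $H^2$, zero at $s=0$ and independent of $s$ for $s\ge t$. Suppose that
\begin{equation}\label{linsys}
\left\{\begin{aligned}
&v_t+u\cdot\nabla v+\nabla\pi=\nu\Delta v+\int B^\top\dv(a\nabla\theta)\,d\mu+g_1,\\
&\cD\theta=Bv+g_2,
\end{aligned}\right.
\end{equation}
where $B$, $a$ and their $x$-gradients are bounded, and $a$ is a symmetric operator on matrices with $\frac12\le a\le2$. Suppose also that $|\nabla u|\le\Lambda(t)$, that $m|\cD a|\le\Lambda m+\kappa/4$ for finite $s$, and that $|\cD a|\le\Lambda$ at $s=\infty$. Then $e=\|v\|^2+\int(a\nabla\theta,\nabla\theta)\,d\mu$ satisfies
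\begin{multline}\label{linest}
e'+\frac14\int_0^\infty\kappa\|\nabla\theta\|^2ds+2\nu\|\nabla v\|^2\\
\lesssim\Lambda e+\|g_1\|\|v\|+\int\|\nabla g_2\|\|\nabla\theta\|\,d\mu .
\end{multline}
\end{lem}
\begin{proof}
Put $A=(a\nabla\theta,\nabla\theta)$. Since $\cD\nabla\theta=\nabla(Bv+g_2)-\nabla\theta\nabla u$ and $\dv u=0$,
$$(\partial_t+\partial_s)A=((\cD a)\nabla\theta,\nabla\theta)+2\big(a\nabla\theta,\nabla(Bv)+\nabla g_2-\nabla\theta\nabla u\big).$$
We integrate with respect to $\mu$, which is allowed because $\|\theta\|_{H^2}\le C_T\min\{1,s\}$. By Lemma \ref{kernel} there are no boundary terms in
$$\int_0^\infty m\,\partial_sA\,ds=\int_0^\infty\kappa A\,ds\ge\frac12\int_0^\infty\kappa\|\nabla\theta\|^2ds .$$
The first equation of \eqref{linsys} gives
$$\frac{d}{dt}\|v\|^2+2\nu\|\nabla v\|^2=-2\int(a\nabla\theta,\nabla(Bv))\,d\mu+2(g_1,v).$$
On adding the two identities, the terms with $\nabla(Bv)$ cancel and \eqref{linest} follows.
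\end{proof}

From now until the end of Sect.~\ref{sec:51}, $\nu>0$ and $u$ is a smooth solution on $[0,T]$, as given by Proposition \ref{local}. We introduce
\begin{align*}
\cN&=\|u\|_{\cZ}^2+\int\|\eta\|_{X^{N+1}}^2d\mu,&
\cM&=\int\|\eta\|_Y^2\,d\mu,\\
\cK&=\int_0^\infty\kappa\|\eta\|_{X^{N+1}}^2ds+\nu\|u\|_Y^2,&
\cQ&=\|u\|_{X^N}^2+\cM,
\end{align*}
and $\cF=\|f\|_{\cZ}$. Note that $\cQ\lesssim\cN$. We work under the hypothesis
\begin{equation}\label{boot}
\sup_{0\le t\le T}\big(\cN+\|y\|_Y^2\big)\le\varepsilon^2,
\end{equation}
where $\varepsilon\in(0,1]$ is a small constant. By \eqref{hist} and Lemma \ref{comp},
\begin{equation}\label{equiv}
\|\eta(t,s)\|_Y\approx\|y(t)-y(t-s)\|_Y\le2\varepsilon\qquad\text{for all }s,
\end{equation}
and the same equivalence holds in $X^{N+1}$. The relation $\det(I-\Gamma)=1$ expresses $\tr\Gamma$ as a polynomial in $\Gamma$ without constant or linear terms. Thus \eqref{wS} and Lemma \ref{moser} give
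\begin{equation}\label{quad}
\|\Sigma\|_{L^1\cap H^N}+\|\dv w\|_{H^N}\lesssim\cQ .
\end{equation}

\begin{prop}\label{energy}
If \eqref{boot} holds with $\varepsilon$ small, then
\begin{equation}\label{en}
\sup_{[0,T]}\cN+\int_0^T\cK\,dt\lesssim\delta^2+\varepsilon\int_0^T\cQ\,dt .
\end{equation}
\end{prop}
\begin{proof}
\underline{\textit{Step 1} (derivatives)}. Let $|\alpha|\le N$. The pair $v=\partial^\alpha u$, $\theta=\partial^\alpha\eta$ solves \eqref{linsys} with $B=J$, $a=D^2\Phi(s,\Gamma)$ and
\begin{align*}
g_1&=\partial^\alpha f-[\partial^\alpha,u\cdot\nabla]u+\int\Big(\partial^\alpha(J^\top\dv D\Phi)-J^\top\dv(a\,\partial^\alpha\Gamma)\Big)d\mu,\\
g_2&=-\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^{\alpha-\beta}\Gamma\,\partial^\beta u\quad(\alpha\ne0),\qquad g_2=\Gamma u\quad(\alpha=0).
\end{align*}
In the integrand of $g_1$, the terms containing $\nabla\partial^\alpha\Gamma$ cancel. For $\alpha\ne0$, what remains is a sum of bounded functions of $\Gamma$ times products of derivatives of $\Gamma$ of the kind treated in Lemma \ref{moser}(i). The terms of $[\partial^\alpha,u\cdot\nabla]u$ and of $\nabla g_2$ are of the same kind. For $\alpha=0$ the integrand is bounded by $C|\Gamma||\nabla\Gamma|$. In all cases,
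$$\|g_1\|\lesssim\cQ+\cF,\qquad\|\nabla g_2\|\lesssim\|u\|_{H^N}\|\eta\|_Y .$$
By \eqref{hist}, $\cD a=\partial_sD^2R+D^3R[J\nabla u]$. By (A1) and \eqref{equiv}, $a=I+O(\varepsilon)$ and $m|\partial_sD^2R|\lesssim\varepsilon\kappa$. Hence Lemma \ref{lin} applies with $\Lambda\lesssim\cQ^{1/2}$. Summing over $\alpha$, we obtain a functional $e_1\approx\|u\|_{H^N}^2+\cM$ with
\begin{equation}\label{e1}
e_1'+c\int_0^\infty\kappa\|\eta\|_Y^2ds+c\nu\|u\|_Y^2\lesssim\cQ^{1/2}(\cQ+\cF).
\end{equation}

\underline{\textit{Step 2} (negative order)}. Let $e_2=\|u\|^2_{\dot H^{-1-r}}+\int\|\eta\|^2_{\dot H^{-r}}d\mu$. Take the scalar product of \eqref{div} with $u$ in $\dot H^{-1-r}$, and that of $(\partial_t+\partial_s)\eta=u-\Gamma u$ with $\eta$ in $\dot H^{-r}$. The terms $\int(u,\eta)_{\dot H^{-r}}d\mu$ cancel, and we find
\begin{multline*}
e_2'+\int_0^\infty\kappa\|\eta\|_{\dot H^{-r}}^2ds+2\nu\|u\|_{\dot H^{-r}}^2\\
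=2(u,\dv\Sigma+f)_{\dot H^{-1-r}}-2\int(\Gamma u,\eta)_{\dot H^{-r}}d\mu .
\end{multline*}
We have $\|\Gamma u\|_{L^1\cap L^2}\lesssim\|u\|_{H^N}\|\eta\|_Y$. By Lemma \ref{low} and \eqref{quad}, the right side is therefore at most $Ce_2^{1/2}(\cQ+\cF)$.

Now $e_1+e_2\approx\cN$. We add the last inequality to \eqref{e1} and integrate in time. The force contributes at most $C\delta\sup\cN^{1/2}$, which is absorbed by Young's inequality, and \eqref{en} follows.
\end{proof}

\section{Global existence and decay estimates}\label{sec:5}
\subsection{The Lagrangian estimates}\label{sec:51}
It remains to control $\int_0^T\cQ\,dt$ and $\|y\|_Y$, neither of which is bounded by the dissipation $\cK$. The result is as follows.

\begin{prop}\label{apriori}
There are $\varepsilon>0$ and $C_0>0$, independent of $\nu\in(0,1]$ and $T$, such that \eqref{boot} implies
\begin{equation}\label{apr}
\sup_{[0,T]}\big(\cN+\|y\|_Y^2+V\big)+\int_0^T(\cQ+\cK)\,dt\le C_0\delta^2 .
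\end{equation}
\end{prop}

The proof is split into three lemmas. Fix $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$, and set
$$\bar y(t)=\int_0^1\rho(s)y(t-s)\,ds,\qquad\tilde y=y-\bar y,\qquad \cS=(\cK+\cQ)^{1/2}+\cF .$$
Both $\bar y$ and $\tilde y$ vanish at $t=0$. Under \eqref{boot} we have $\cQ\lesssim\cQ^{1/2}\le\cS$.

\begin{lem}\label{short}
Under \eqref{boot},
\begin{gather}
\|\tilde y\|_{X^{N+1}}+\|\bar y_t\|_{X^{N+1}}\lesssim\min\{\cK,\cN\}^{1/2},\label{avg}\\
\|w\|_Y+\|u_t\|_{X^{N-1}}+\|y_{tt}\|_{X^{N-1}}\lesssim\cS .\label{wb}
\end{gather}
\end{lem}
\begin{proof}
We have
$$\tilde y=\int_0^1\rho(s)\big(y(t)-y(t-s)\big)ds,\qquad \bar y_t=-\int_0^1\rho'(s)\big(y(t)-y(t-s)\big)ds .$$
Since $1\lesssim m\lesssim\kappa$ on $(0,1)$ by Lemma \ref{kernel}, \eqref{avg} follows from \eqref{equiv}. Next,
$$\|w\|_Y\le\nu\|u\|_Y+\Big(\int_0^1\frac{m^2}{\kappa}ds\Big)^{1/2}\cK^{1/2}+G(1)^{1/2}\cM^{1/2}\lesssim\cS,$$
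again by Lemma \ref{kernel}. The bound for $u_t$ follows from \eqref{div}, \eqref{quad} and Lemma \ref{low}. Finally, $y_{tt}=(u_t+\dv(u\otimes u))\circ\phi^t$, and we use Lemma \ref{comp}.
\end{proof}

The second lemma gives the dissipation of the velocity.

\begin{lem}\label{vel}
Under \eqref{boot},
\begin{equation}\label{velest}
\int_0^T\|u\|_{X^N}^2dt\lesssim\cN(T)+\int_0^T\cK^{1/2}\cS\,dt .
\end{equation}
\end{lem}
\begin{proof}
We have $y_t=u\circ\phi^t$, so $\|y_t\|_{X^N}\approx\|u\|_{X^N}$. Writing $y_t=\bar y_t+\tilde y_t$ and integrating by parts in time, we obtain
$$\int_0^T\|y_t\|_{X^N}^2dt=(y_t,\tilde y)_{X^N}\big|_{t=T}+\int_0^T\Big((y_t,\bar y_t)_{X^N}-(y_{tt},\tilde y)_{X^N}\Big)dt .$$
Since $|(y_{tt},\tilde y)_{X^N}|\lesssim\|y_{tt}\|_{X^{N-1}}\|\tilde y\|_{X^{N+1}}$, Lemma \ref{short} gives \eqref{velest}.
\end{proof}

The third lemma is the main step. It controls the stored energy of the whole history.

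\begin{lem}\label{mem}
Let $\mathcal Y=\sup_{[0,T]}\|y\|_Y$. Under \eqref{boot},
\begin{multline}\label{memest}
\int_0^T\cM\,dt+V(T)+\|y(T)\|_Y^2\\
\lesssim\cN(T)+\mathcal Y\big(\cN(T)^{1/2}+\delta\big)+\int_0^T\cK^{1/2}\cS\,dt+\varepsilon\int_0^T\cQ\,dt .
\end{multline}
\end{lem}
\begin{proof}
\underline{\textit{Step 1} (the Lagrangian form of $w$)}. By \eqref{hist} and \eqref{wS},
\begin{equation}\label{wL}
w\circ\phi^t=\nu y_t+\int\big(y(t)-y(t-s)\big)d\mu(s).
\end{equation}
We have
$$2\big(y(t)-y(t-s),y(t)\big)_Y=\|y(t)-y(t-s)\|_Y^2+\|y(t)\|_Y^2-\|y(t-s)\|_Y^2 .$$
The last two terms integrate over $(0,T)$ to $\int_{(T-s)_+}^T\|y\|_Y^2\,dt$, and the integral of this with respect to $\mu$ is $V(T)$. In view of \eqref{equiv},
\begin{equation}\label{vir}
\int_0^T\cM\,dt+V(T)\lesssim\int_0^T(w\circ\phi^t,y)_Y\,dt .
\end{equation}
Since $G\gtrsim1$ and $m\gtrsim1$ on $(0,1)$, we also have
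\begin{align}
\|y(T)\|_Y^2&\le2\int_0^1\Big(\|y(T-s)\|_Y^2+\|y(T)-y(T-s)\|_Y^2\Big)ds\nonumber\\
&\lesssim V(T)+\cN(T).\label{yT}
\end{align}

\underline{\textit{Step 2} (the Eulerian form of $w$)}. Let $z=\Delta^{-1}u$. Only gradients of the following quantities are used, so additive constants play no role. By \eqref{div},
$$w=z_t+q,\qquad q=(I-\PP)w-\Delta^{-1}\PP(\dv\Sigma+f).$$
Since $(I-\PP)w=\nabla\Delta^{-1}\dv w$, \eqref{quad} gives
\begin{equation}\label{qb}
\|q\|_Y\lesssim\cQ+\cF .
\end{equation}
With the matrix $b=(\nabla z)\circ\phi^t$, the chain rule yields
\begin{equation}\label{wE}
w\circ\phi^t=\partial_t(z\circ\phi^t)-b\,y_t+q\circ\phi^t .
\end{equation}
We have $\nabla(z\circ\phi^t)=b(I+\nabla y)$. By Lemmas \ref{low} and \ref{comp},
\begin{equation}\label{bb}
\|b\|_{L^\infty}+\|\nabla b\|_{H^N}+\|\nabla^2(z\circ\phi^t)\|_{H^{N-1}}\lesssim\cQ^{1/2},\quad\|z\circ\phi^t\|_Y\lesssim\cN^{1/2}.
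\end{equation}
Moreover, $b_t=(\nabla w-\nabla q+u\cdot\nabla\nabla z)\circ\phi^t$, so \eqref{wb} and \eqref{qb} give
\begin{equation}\label{bt}
\|b_t\|_{L^\infty}\lesssim\cS .
\end{equation}

\underline{\textit{Step 3} (testing with the time average)}. We insert $y=\tilde y+\bar y$ in the right side of \eqref{vir}, and use \eqref{wE} in the part with $\bar y$. This gives $I_1+I_2+I_3-I_4$, where
\begin{align*}
I_1&=\int_0^T(w\circ\phi^t,\tilde y)_Y\,dt,& I_2&=\int_0^T(q\circ\phi^t,\bar y)_Y\,dt,\\
I_3&=\int_0^T(\partial_t(z\circ\phi^t),\bar y)_Y\,dt,& I_4&=\int_0^T(b\,y_t,\bar y)_Y\,dt .
\end{align*}
Note that $\|\bar y\|_Y\le\mathcal Y\le\varepsilon$. By Lemma \ref{short} and \eqref{qb},
$$|I_1|\lesssim\int_0^T\cK^{1/2}\cS\,dt,\qquad|I_2|\lesssim\varepsilon\int_0^T\cQ\,dt+\mathcal Y\delta .$$
For $I_3$ we integrate by parts in time. An integration by parts in $x$ in the term of lowest order shows that $|(g,h)_Y|\lesssim\|\nabla^2g\|_{H^{N-1}}\|h\|_{H^{N+1}}$. Hence \eqref{avg} and \eqref{bb} give
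\begin{align*}
|I_3|&\le\big|(z\circ\phi^T,\bar y(T))_Y\big|+\int_0^T|(z\circ\phi^t,\bar y_t)_Y|\,dt\\
&\lesssim\mathcal Y\cN(T)^{1/2}+\int_0^T\cQ^{1/2}\cK^{1/2}dt .
\end{align*}

The term $I_4$ contains $N+1$ derivatives of $y_t$, one more than we control. It is a linear combination of the integrals $\int_0^T(\partial^\gamma(b\,y_t),\partial^\gamma\bar y)\,dt$ with $1\le|\gamma|\le N+1$. By Lemma \ref{moser}(ii) and \eqref{bb},
$$\|\partial^\gamma(b\,y_t)-b\,\partial^\gamma y_t\|\lesssim\cQ,$$
so these commutators contribute at most $C\varepsilon\int_0^T\cQ\,dt$. In the remaining part we write $y_t=\bar y_t+\tilde y_t$ and integrate by parts in the term with $\tilde y_t$:
\begin{multline*}
\int_0^T(b\,\partial^\gamma y_t,\partial^\gamma\bar y)\,dt=(b\,\partial^\gamma\tilde y,\partial^\gamma\bar y)\big|_{t=T}\\
+\int_0^T\Big((b\,\partial^\gamma\bar y_t,\partial^\gamma\bar y)-(b_t\,\partial^\gamma\tilde y,\partial^\gamma\bar y)-(b\,\partial^\gamma\tilde y,\partial^\gamma\bar y_t)\Big)dt .
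\end{multline*}
Every factor is now controlled. By \eqref{avg}, \eqref{bb} and \eqref{bt}, the right side is bounded by
$$C\mathcal Y\cN(T)+C\int_0^T\Big(\mathcal Y\cQ^{1/2}\cK^{1/2}+\mathcal Y\cS\cK^{1/2}+\cQ^{1/2}\cK\Big)dt .$$
As $\mathcal Y$ and $\cQ$ are bounded, this is at most $C\cN(T)+C\int_0^T\cK^{1/2}\cS\,dt$. Together with \eqref{vir} and \eqref{yT}, these bounds prove \eqref{memest}.
\end{proof}

\noindent\textbf{\textit{The proof of Proposition \ref{apriori}.}} Put
$$\mathcal A=\sup_{[0,T]}\cN+\int_0^T\cK\,dt,\qquad\mathcal B=\sup_{[0,T]}\big(V+\|y\|_Y^2\big)+\int_0^T\cQ\,dt .$$
Both are finite, and $\int_0^T\cS^2dt\lesssim\mathcal A+\mathcal B+\delta^2$. Lemmas \ref{vel} and \ref{mem}, applied on every subinterval $[0,T']$, give
$$\mathcal B\lesssim\mathcal A+\mathcal B^{1/2}(\mathcal A^{1/2}+\delta)+\mathcal A^{1/2}(\mathcal A+\mathcal B+\delta^2)^{1/2}+\varepsilon\mathcal B .$$
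For small $\varepsilon$, Young's inequality yields $\mathcal B\lesssim\mathcal A+\delta^2$. Proposition \ref{energy} states that $\mathcal A\lesssim\delta^2+\varepsilon\mathcal B$. Decreasing $\varepsilon$ once more, we obtain \eqref{apr}. \hfill$\square$

\subsection{The proofs of the main results}
\noindent\textbf{\textit{The proof of Theorem \ref{thm1}.}}
\underline{\textit{Step 1} (smooth data, $\nu>0$)}. Let $\delta$ be so small that $\cN(0)$ and $C_0\delta^2$ are less than $\varepsilon^2/2$. By Proposition \ref{apriori} and continuity, \eqref{boot} and \eqref{apr} hold as long as the solution of Proposition \ref{local} exists. In particular $\sup\|u\|_{H^N}^2+\nu\int\|u\|_Y^2\,dt$ remains bounded, so the solution is global.

\underline{\textit{Step 2} (general case)}. Approximate $(u_0,f)$ in the norm defining $\delta$ by smooth data, using truncation in frequency and mollification in time. Choose $\nu_j\in(0,1]$ with $\nu_j\to\nu$. The corresponding solutions $u^j$ are bounded in $L^\infty(\R_+;H^N)$. By \eqref{wb}, $u^j_t$ is bounded in $L^2(\R_+;H^{N-1})$. Since $N>n/2+1$, along a subsequence $u^j$ and $\nabla u^j$ converge locally uniformly. The same is then true of the flows, their inverses and their gradients, and hence of $\Gamma^j$ for each $s$.

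By \eqref{hist} and \eqref{equiv}, $|\Gamma^j|\lesssim\min\{1,s\}$, which is $\mu$-integrable. The stresses therefore converge by dominated convergence, and the limit solves \eqref{E1}--\eqref{E3}. The bound \eqref{main} follows from \eqref{apr} by weak lower semicontinuity and Fatou's lemma.

\underline{\textit{Step 3} (uniqueness)}. Let $u_2$ be the solution just constructed and let $u_1$ be another one. For both, $y_i$ is locally Lipschitz in time with values in $H^N$. By \eqref{hist} and Lemma \ref{comp}, $\eta_i$ is Lipschitz in $(t,s)$ with values in $H^N$, and $\nabla\Gamma_i$ is bounded, locally in time.

Suppose that $u_1=u_2$ on $[0,t_0]$, where $t_0\ge0$. On a slightly longer interval $\nabla y_1$ is still small in $L^\infty$, and so is $\Gamma_1$, uniformly in $s$. The differences $v=u_1-u_2$ and $\theta=\eta_1-\eta_2$ solve \eqref{linsys} with $u=u_1$, $B=J_2$, $g_2=0$ and
\begin{gather*}
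a=\int_0^1D^2\Phi(s,\Gamma_2+\lambda\nabla\theta)\,d\lambda,\\
g_1=-v\cdot\nabla u_2-\int(\nabla\theta)^\top\dv D\Phi(s,\Gamma_1)\,d\mu .
\end{gather*}
The matrices $\cD\Gamma_1=J_1\nabla u_1$ and $\cD\Gamma_2=J_2\nabla u_2+v\cdot\nabla\Gamma_2$ are bounded, so Lemma \ref{lin} applies with a bounded $\Lambda$. Since $\int\|\nabla\Gamma_1\|^2_{L^\infty}d\mu$ is bounded, $\|g_1\|\le Ce^{1/2}$. Gronwall's inequality gives $v=0$ on the longer interval. Hence $u_1=u_2$ for all times. \hfill$\square$

\medskip
\noindent\textbf{\textit{The proof of Theorem \ref{thm2}.}} Consider the free energy
$$\mathcal E=\frac12\|u\|^2+\int\!\!\int_{\R^n}\Phi(s,\Gamma)\,dx\,d\mu\approx E .$$
By \eqref{hist}, $\cD[\Phi(s,\Gamma)]=\partial_sR+(J^\top D\Phi):\nabla u$. We integrate this as in Lemma \ref{lin} and add the scalar product of \eqref{div} with $u$. The result is
$$\mathcal E'+\nu\|\nabla u\|^2+\int_0^\infty\!\!\int_{\R^n}\big(\kappa\Phi-m\,\partial_sR\big)dx\,ds=0 .$$
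By (A1), the integrand is at least $\kappa(\frac12|\Gamma|^2-C|\Gamma|^3)\ge0$. Thus $\mathcal E$ is nonincreasing, and $t\mathcal E(t)\le2\int_{t/2}^t\mathcal E\,dt'$. By \eqref{main}, $\mathcal E(0)+\int_0^\infty\mathcal E\,dt\lesssim\delta^2$, and \eqref{decay} follows. \hfill$\square$

\medskip
\noindent\textbf{\textit{The proof of Theorem \ref{thm3}.}}
\underline{\textit{Part} (i)}. By \eqref{hist} and Lemma \ref{comp},
\begin{equation}\label{EL}
G(t)\|\nabla y(t)\|^2+\int_0^tm(s)\|\nabla y(t)-\nabla y(t-s)\|^2ds\lesssim E(t).
\end{equation}
Let $\widetilde G(s)=\int_s^{2s}m\,ds'$. Then $\widetilde G\le G$, and $\widetilde G(s)\le t\,m(s)$ for $s\le t$. By Fubini's theorem,
$$\int_0^tG\,ds=tG(t)+\int_0^ts\,m(s)\,ds\le tG(t)+2\int_0^t\widetilde G\,ds .$$
Therefore
\begin{multline*}
\|\nabla y(t)\|^2\int_0^tG\,ds\le tG(t)\|\nabla y(t)\|^2\\
+4\int_0^t\widetilde G(s)\Big(\|\nabla y(t-s)\|^2+\|\nabla y(t)-\nabla y(t-s)\|^2\Big)ds .
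\end{multline*}
The right side is at most $C(tE(t)+V(t))\lesssim\delta^2$, which proves \eqref{recoil}.

\underline{\textit{Part} (ii)}. The identities \eqref{wL} and \eqref{wE} and the bounds \eqref{qb} and \eqref{bb} remain valid for the solution of Theorem \ref{thm1}. The chain rule is justified because $\nabla z$ is Lipschitz in $(t,x)$. We equate \eqref{wL} with \eqref{wE}, take the gradient and integrate in time:
\begin{multline}\label{int}
\nu\nabla y(t)+\int_0^\infty G(s)\nabla y(t-s)\,ds\\
=\nabla(z\circ\phi^t)+\nabla(-\Delta)^{-1}u_0+\int_0^t\nabla\big(q\circ\phi^{t'}-b\,y_t\big)dt'.
\end{multline}
The last integrand is bounded in $L^\infty$ by $C\cQ$. By \eqref{main}, its integral converges in $L^\infty$ to a limit of size $O(\delta^2)$. By Theorem \ref{thm2} and interpolation, $\|u(t)\|_{H^1}\to0$, so $\nabla(z\circ\phi^t)\to0$ uniformly by Lemma \ref{low}.

Since $\nabla y_t\in L^2(\R_+;L^\infty)$, we have $\|\nabla y(t)-\nabla y(t-s)\|_{L^\infty}\to0$ for each $s$. As $G$ is integrable and $\nabla y$ is bounded, the left side of \eqref{int} equals $\bar\nu\nabla y(t)+o(1)$ in $L^\infty$. This proves the convergence and \eqref{set}. For $u_0=\lambda\psi$, the term $\nabla(-\Delta)^{-1}u_0$ is of size $|\lambda|$ and the error is $O(\lambda^2)$, so $A_\infty\ne0$. Then $\liminf\|\nabla y(t)\|>0$, and \eqref{EL} gives $E(t)\ge cG(t)$ for large $t$. \hfill$\square$

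\medskip
\noindent\textbf{\textit{The proof of Corollary \ref{cor1}.}} Choose $t_j\ge j$ with $h(t_j)\le4^{-j}$, and let $G(s)=\sum_{j\ge1}2^{-j}t_j^{-1}e^{-s/t_j}$. This modulus is completely monotone and integrable, and $t_jG(t_j)/h(t_j)\ge2^j/e$. Now apply Theorem \ref{thm3}(ii). \hfill$\square$

\section{Applications}\label{sec:6}
Throughout this section $\nu=0$ and $f=0$. We first consider the critical gel, that is, the scale-invariant fractional K-BKZ model
\begin{equation}\label{gel}
G(s)=s^{-\beta},\qquad m(s)=\beta s^{-1-\beta},\qquad0<\beta<1 .
\end{equation}
Here $m$ is not integrable at the origin and $G$ is not integrable at infinity, but (A2) holds. Theorems \ref{thm1}--\ref{thm3} give the following statement.

\begin{thm}
Let $W$ be any smooth, frame-indifferent and isotropic stored energy with positive shear modulus, and let the kernel be given by \eqref{gel}. For divergence-free $u_0$ with $\delta=\|u_0\|_{\cZ}$ small, there is a unique global solution, and
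$$\|u(t)\|_{L^2}\lesssim\delta(1+t)^{-\frac12},\qquad\|\nabla y(t)\|_{L^2}\lesssim\delta(1+t)^{-\frac{1-\beta}2}.$$
\end{thm}

For a solid with any kernel satisfying (A2), the last exponent is replaced by $\frac12$. Total recovery also occurs for a modulus such as $G(s)=(1+s)^{-1}$. By Theorem \ref{thm3}(ii), it fails for $G(s)=(1+s)^{-\beta}$ with any $\beta>1$.

Next we turn to the molecular models in $\R^3$, for which we refer to \cite{DE}. Constants are normalized. The Rouse and Zimm models have
$$W=\tfrac12(|F|^2-3),\qquad G(s)=\sum_{k\ge1}e^{-k^\sigma s},$$
with $\sigma=2$ and $\sigma=\frac32$, respectively. Their kernels behave like $s^{-1-1/\sigma}$ near the origin. The Doi--Edwards model with independent alignment has
$$W=\frac5{4\pi}\int_{\mathbb S^2}\log|F\omega|\,d\omega,\qquad m(s)=\sum_{k\ \mathrm{odd}}e^{-k^2s}.$$
In each case $W$ is isotropic with $W(e^S)=|S|^2+O(|S|^3)$, and $G$ is completely monotone and integrable.

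\begin{cor}
For each of these three liquids, small divergence-free data in $\dot H^{-1}\cap H^3(\R^3)$ generate a unique global solution. Its free energy is $o(1/t)$, and its deformation gradient converges uniformly to $I+A_\infty$, where $A_\infty$ satisfies \eqref{set}.
\end{cor}

\section{Appendix A (local existence)}
We call the data smooth if, for every $k$, $u_0\in\dot H^{-1-r}\cap H^k$ and $f$ is a smooth function of $t\ge0$ with values in this space. For a time interval $I$, let $\mathcal X^k(I)=L^\infty(I;H^k)\cap L^2(I;H^{k+1})$.

\begin{prop}\label{local}
Let $\nu>0$ and let the data be smooth, with $\dv u_0=0$. Then there is a solution on a maximal interval $[0,T^*)$. For every $k$ it belongs to $C^1([0,T^*);\dot H^{-1-r}\cap H^k)$, and $\eta$ is locally Lipschitz in $(t,s)$ with values in $X^k$. If $T^*<\infty$, then $\|u\|_{\mathcal X^N(0,T)}\to\infty$ as $T\to T^*$.
\end{prop}
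\begin{proof}
The constants in this proof may depend on $\nu$ and $f$. Given a divergence-free $u\in\mathcal X^k(0,T)$, $k\ge N$, let $\eta$ be its history and put $S[u]=\int J^\top D\Phi(s,\Gamma)\,d\mu$. Along the lines $t-s=\mathrm{const}$, $\eta$ solves the transport equation $\zeta_t+u\cdot\nabla\zeta=u$ with zero data at time $(t-s)_+$. Let $A$ be a bound for $\int_0^T\|u\|_{H^{N+1}}dt$. The usual transport estimate gives $\|\Gamma\|_{W^{1,\infty}}\le C(A)$ and
$$\|\eta(t,s)\|_{H^{k+1}}\le C_k(A)\int_{(t-s)_+}^t\|u\|_{H^{k+1}}dt'.$$
By Lemma \ref{moser}(iii) and Fubini's theorem,
\begin{equation}\label{Sk}
\|S[u](t)\|_{H^k}\le C_k(A)\int_0^tG(t-t')\|u(t')\|_{H^{k+1}}dt'.
\end{equation}
The difference of two histories solves a transport equation with source $J_2(u_1-u_2)$. In the same way, therefore,
\begin{equation}\label{Sd}
\|S[u_1](t)-S[u_2](t)\|\le C(A)\int_0^tG(t-t')\|(u_1-u_2)(t')\|_{H^1}dt'.
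\end{equation}

Suppose that the solution is known on $[0,t_0]$, where $t_0\ge0$, and that $t_0+\|u_0\|_{H^N}+\|u\|_{\mathcal X^N(0,t_0)}\le M$. Consider its divergence-free extensions to $I=(t_0,t_0+h)$ with $\|u\|_{\mathcal X^N(I)}\le\varrho$, where $h\le1$ and $h^{1/2}\varrho\le1$. For these, $A$ depends only on $M$. Map $u$ to the solution of
$$v_t-\nu\Delta v=\PP\big(\dv(S[u]-u\otimes u)+f\big)\quad\text{on }I,\qquad v(t_0)=u(t_0).$$
The energy estimate for the heat equation, \eqref{Sk} and Young's inequality give
$$\|v\|_{\mathcal X^N(I)}\le C(M)\big(1+\omega\varrho\big),\qquad\omega=\int_0^hG\,ds+h^{1/2}\varrho .$$
By \eqref{Sd}, the map has Lipschitz constant at most $C(M)\omega$ in $\mathcal X^0(I)$. Take $\varrho=2C(M)$ and then $h$ small, depending only on $M$. The ball is invariant and closed in $\mathcal X^0(I)$, and the map is a contraction on it. This proves local existence and the continuation criterion.

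The estimate \eqref{Sk} and the bound $\|u\otimes u\|_{H^k}\le C_k\|u\|_{H^N}\|u\|_{H^k}$ are linear in the highest norm. Hence the iterates stay bounded in $\mathcal X^k$ on steps whose length depends only on $k$ and $M$, and the solution lies in every $\mathcal X^k$. Then \eqref{div} and Lemma \ref{low} give $u_t\in C(\dot H^{-1-r}\cap H^k)$. The assertion on $\eta$ follows from \eqref{hist}.
\end{proof}

\section{Appendix B (kernel inequalities)}
The following lemma is the only place where the convexity of $m$ is used.

\begin{lem}\label{kernel}
Assume (A2) and $m(2)>0$. Then $s^2m(s)\to0$ as $s\to0$, $m(s)\to0$ as $s\to\infty$, and $\int_0^\infty\min\{1,s^2\}\kappa\,ds<\infty$. On $(0,1)$ one has $1\lesssim G$ and $1\lesssim m\lesssim\kappa$. Moreover,
$$\int_0^1\frac{m(s)^2}{\kappa(s)}\,ds<\infty .$$
\end{lem}
\begin{proof}
The first three claims follow from $s^2m(s)\le2\int_0^ss'm(s')\,ds'$, the integrability of $m$ at infinity and an integration by parts. The function $\kappa$ is nonincreasing. It is bounded below on $(0,2)$ by a positive constant, since otherwise $m$ would equal $m(2)>0$ on $[2,\infty)$. For $s\in(0,1)$ we have $G(s)\ge m(2)$, $m(s)\ge m(2)$ and
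$$m(s)=m(1)+\int_s^1\kappa\,ds'\le m(1)+\kappa(s)\lesssim\kappa(s).$$
Finally,
$$\Big(\int_s^1\kappa\,ds'\Big)^2=2\int_s^1\kappa(s')\int_{s'}^1\kappa(s'')\,ds''\,ds'\le2\kappa(s)\int_s^1m(s')\,ds'.$$
Hence $\int_0^1m^2/\kappa\,ds\lesssim1+\int_0^1s\,m(s)\,ds<\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKZ} B. Bernstein, E. A. Kearsley and L. J. Zapas, A study of stress relaxation with finite strain, \textit{Trans. Soc. Rheol.} \textbf{7} (1963), 391--410.

\bibitem{BH} D. Brandon and W. J. Hrusa, Global existence of smooth shearing motions of a nonlinear viscoelastic fluid, \textit{J. Integral Equations Appl.} \textbf{2} (1990), 333--351.

\bibitem{C1} L. Chupin, Existence results for integral viscoelastic fluids, arXiv:1111.5029.

\bibitem{C2} L. Chupin, Global existence results for some viscoelastic models with an integral constitutive law, \textit{SIAM J. Math. Anal.} \textbf{46} (2014), 1859--1873.

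\bibitem{CHP} I. S. Ciuperca, A. Heibig and L. I. Palade, On the Doi-Edwards and K-BKZ rheological models for polymer fluids: an existence result for shear flows, arXiv:1406.5325.

\bibitem{Da} C. M. Dafermos, Asymptotic stability in viscoelasticity, \textit{Arch. Rational Mech. Anal.} \textbf{37} (1970), 297--308.

\bibitem{DN} C. M. Dafermos and J. A. Nohel, A nonlinear hyperbolic Volterra equation in viscoelasticity, in: \textit{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 87--116.

\bibitem{DE} M. Doi and S. F. Edwards, \textit{The Theory of Polymer Dynamics}, Oxford Univ. Press, 1986.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \textit{Comm. Partial Differential Equations} \textbf{37} (2012), 2165--2208.

\bibitem{HN} W. J. Hrusa and J. A. Nohel, The Cauchy problem in one-dimensional nonlinear viscoelasticity, \textit{J. Differential Equations} \textbf{59} (1985), 388--412.

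\bibitem{HR} W. J. Hrusa and M. Renardy, A model equation for viscoelasticity with a strongly singular kernel, \textit{SIAM J. Math. Anal.} \textbf{19} (1988), 257--269.

\bibitem{JM} A. Jaishankar and G. H. McKinley, A fractional K-BKZ constitutive formulation for describing the nonlinear rheology of multiscale complex fluids, \textit{J. Rheol.} \textbf{58} (2014), 1751--1788.

\bibitem{JLX} K.-P. Jin, J. Liang and T.-J. Xiao, Coupled second order evolution equations with fading memory: optimal energy decay rate, \textit{J. Differential Equations} \textbf{257} (2014), 1501--1528.

\bibitem{Kaye} A. Kaye, \textit{Non-Newtonian Flow in Incompressible Fluids}, College of Aeronautics, Cranfield, Note 134, 1962.

\bibitem{Kim} J. U. Kim, Global smooth solutions of the equations of motion of a nonlinear fluid with fading memory, \textit{Arch. Rational Mech. Anal.} \textbf{79} (1982), 117--130.

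\bibitem{Ma} A. Majda, \textit{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Re} M. Renardy, A local existence and uniqueness theorem for a K-BKZ fluid, \textit{Arch. Rational Mech. Anal.} \textbf{88} (1985), 83--94.

\bibitem{RHN} M. Renardy, W. J. Hrusa and J. A. Nohel, \textit{Mathematical Problems in Viscoelasticity}, Longman, 1987.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \textit{Hokkaido Math. J.} \textbf{14} (1985), 249--275.

\bibitem{WC} H. H. Winter and F. Chambon, Analysis of linear viscoelasticity of a crosslinking polymer at the gel point, \textit{J. Rheol.} \textbf{30} (1986), 367--382.

\bibitem{XK} J. Xu and S. Kawashima, The optimal decay estimates on the framework of Besov spaces for generally dissipative systems, \textit{Arch. Ration. Mech. Anal.} \textbf{218} (2015), 275--315.
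\end{thebibliography}

\end{document}
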